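# Central limit theorems for moving averages of discretized processes plus noise: a proof without blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the stable central limit theorem of Jacod, Podolskij and Vetter for bias-corrected even power variations of a pre-averaged continuous Itô semimartingale observed with noise. It uses neither block splitting nor a martingale limit theorem, and it yields functional convergence under slightly weaker assumptions. The same tools give their two central limit theorems for processes with jumps.

## 1. Introduction

When a semimartingale is sampled at high frequency and each observation carries an error, the power variations of the data reflect the errors more than the semimartingale. Pre-averaging [12, 5] remedies this by replacing increments with weighted moving averages. Its general limit theory is due to Jacod, Podolskij and Vetter [6]. Their main result, Theorem 4.1, is a joint stable central limit theorem (CLT) for estimators of $\int_0^t|\sigma_s|^p\,ds$, where $\sigma$ is the volatility and $p$ is even.

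The proof of that theorem occupies Sections 5.3–5.5 and 5.9–5.12 of [6]. It combines a functional limit theorem for local averages, an enumeration of mixed moments of the noise, a splitting into big and small blocks, a martingale CLT, and a second limit in the block length. Block splitting is also the method of [7, Chapter 16] and of later work such as [1]. For quadratic functionals a martingale approximation can be used instead [9, 11]. We know of no earlier proof without blocks for $p\ge4$.

Here the CLT is reduced to two conditions on conditional moments, and both are checked directly. We obtain:

(i) Theorem 4.1 of [6], with $3p$ moments of the noise instead of $4p$, and without path regularity of the drift or of the volatility of $\sigma$;

(ii) Theorems 4.4 and 4.6 of [6], which concern powers of the jumps and the quadratic variation.

No result of [6] is used, but several ideas are borrowed. Lemma 4.1 adapts the methods of Lindeberg and Stein for dependent variables [13, 14, 10], which lead to stable convergence in [2]. Its compensated exponential comes from martingale limit theory [3]. The counting of cumulants in Lemma 4.2 is classical [8], and we claim no novelty for the Hermite identity (2.3). For the jumps, the truncation, the enlargement of the filtration and the Itô estimate for $p>3$ follow [4, 6].

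Section 2 fixes the setting, Section 3 states the results, and Section 4 contains the proofs. The proof of the main theorem is complete at the end of Section 4.4.

## 2. The setting

The process $X$ lives on a space $(\Omega^{(0)},\mathcal F^{(0)},(\mathcal F^{(0)}_t),\mathbb P^{(0)})$ with a right-continuous filtration. For each $t$, let $Q_t$ be a transition probability from $(\Omega^{(0)},\mathcal F_t^{(0)})$ to $\mathbb R$. On $\Omega^{(0)}\times\mathbb R^{[0,\infty)}$, with its product $\sigma$-field $\mathcal F$, the coordinates $\chi_t$ are independent given $\mathcal F^{(0)}$, with laws $Q_t$. Put $\mathcal F_t=\mathcal F^{(0)}_t\otimes\sigma(\chi_s:s<t)$. We observe $Z=X+\chi$ at the times $t_i=i\Delta_n$, where $\Delta_n\to0$.

**Hypothesis (N-$q$).** The laws $Q_t$ are centered, and $\int|z|^qQ_t(dz)$ is locally bounded.

We write $\alpha_t=(\int z^2Q_t(dz))^{1/2}$ and $\beta_t=\int z^3Q_t(dz)$.

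**Hypothesis (H).** We have
$$X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+(\delta1_{\{|\delta|\le1\}})\star(\mu-\nu)_t+(\delta1_{\{|\delta|>1\}})\star\mu_t ,$$
where $W$ is a Brownian motion and $\mu$ a Poisson measure with compensator $\nu=dt\,F(dz)$. The process $b$ is optional and locally bounded, and $\sigma$ is adapted and càdlàg. The function $\delta$ is predictable, and $\sup_z(|\delta(t,z)|\wedge1)/\gamma(z)$ is locally bounded for some bounded $\gamma\in L^2(F)$.

**Hypothesis (K).** We have (H) with $\delta=0$, and
$$\sigma_t=\sigma_0+\int_0^t\tilde b_s\,ds+\int_0^t\tilde\sigma_s\,dW_s+N_t+\sum_{s\le t}\Delta\sigma_s1_{\{|\Delta\sigma_s|>v\}} .$$
Here $N$ is a local martingale with bounded jumps, orthogonal to $W$, with $\langle N\rangle_t=\int_0^ta_s\,ds$. The compensator of $\sum_{s\le t}1_{\{|\Delta\sigma_s|>v\}}$ is $\int_0^ta'_s\,ds$. The processes $\tilde b,\tilde\sigma,a,a'$ are optional and locally bounded.

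The integers $k_n$ satisfy
$$\theta_n:=k_n\sqrt{\Delta_n}=\theta+o(\Delta_n^{1/4}),\qquad \theta>0. \tag{2.1}$$
A *weight* is a nonzero continuous function $g$ on $\mathbb R$, vanishing outside $(0,1)$, which is piecewise $C^1$ with a piecewise Lipschitz derivative. Thus $g'$ has bounded variation. Set $\bar g(p)=\int|g|^p$, $\bar g'(2)=\int g'^2$, $g^n_j=g(j/k_n)$ and $g'^n_j=g^n_j-g^n_{j-1}$. For a process $Y$, with $\Delta^n_jY=Y_{t_j}-Y_{t_{j-1}}$, let
$$\bar Y_i=\sum_{j=1}^{k_n-1}g^n_j\,\Delta^n_{i+j}Y=-\sum_{j=1}^{k_n}g'^n_j\,Y_{t_{i+j-1}},\qquad \hat Y_i=\sum_{j=1}^{k_n}(g'^n_j\,\Delta^n_{i+j}Y)^2 .$$
The statistics of interest are, with $p$ even in the second,
$$V(g,p)^n_t=\sum_{i=0}^{[t/\Delta_n]-k_n}|\bar Z_i|^p,\qquad \overline V(g,p)^n_t=\sum_{i=0}^{[t/\Delta_n]-k_n}\ \sum_{l=0}^{p/2}\rho_{p,l}\,\bar Z_i^{\,p-2l}\hat Z_i^{\,l}.$$
With $m_r$ the $r$th moment of $\mathcal N(0,1)$, the coefficients are determined by $\rho_{p,0}=1$ and
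$$\sum_{l=0}^j2^lm_{2j-2l}\binom{p-2l}{2j-2l}\rho_{p,l}=0,\qquad j=1,\dots,p/2. \tag{2.2}$$

Define the Hermite polynomials by $\sum_rH_r(x,v)z^r/r!=e^{zx-z^2v/2}$. The system (2.2) says that $\sum_l\rho_{p,l}(x+y)^{p-2l}(2v)^l$ has mean $x^p$ when $y\sim\mathcal N(0,v)$. By the generating function, $H_p(x+y,v)$ has the same property. The system is triangular, so we get the first of the following identities; the second is read off from the generating function:
$$\sum_l\rho_{p,l}\,x^{p-2l}(2v)^l=H_p(x,v),\qquad H_p(x+y,v)=\sum_{r=0}^p\binom pr x^{p-r}H_r(y,v). \tag{2.3}$$

## 3. Results: the central limit theorems

Throughout, $g_1,\dots,g_d$ are weights. Each statement concerns the vector obtained by taking $g=g_1,\dots,g_d$, and stable convergence is relative to $\mathcal F$.

### 3.1. CLT for continuous Itô semimartingales

Take independent two-sided Brownian motions $W^1,W^2$ on an auxiliary space with expectation $\mathbb E'$. Put $L(g)_t=\int g(s-t)\,dW^1_s$ and $L'(g)_t=\int g'(s-t)\,dW^2_s$. For real $\eta,\zeta$, let
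$$U(g)_t=H_p\big(\eta L(g)_t+\zeta L'(g)_t,\ \zeta^2\bar g'(2)\big),\qquad R_{gh}(s;\eta,\zeta)=\operatorname{Cov}(U(g)_0,U(h)_s),$$
$$\bar\mu_{2p}(g,h;\eta,\zeta)=\int_{-1}^1R_{gh}(s;\eta,\zeta)\,ds .$$
By (2.3) this is the function defined in [6, (3.15)]. Let $c_t$ be the matrix with entries $\bar\mu_{2p}(g_l,g_{l'};\theta\sigma_t,\alpha_t)$. It is symmetric and nonnegative, being the long-run covariance of a stationary 1-dependent process.

**Theorem 3.1.** *Let $p\ge2$ be even. Assume (K) and (N-$3p$), that $\alpha$ is càdlàg and, if $p\ge4$, that $\beta$ is càdlàg. Then the processes*
$$\widetilde V(g,p)^n_t=\Delta_n^{-1/4}\Big(\Delta_n^{1-p/4}\,\overline V(g,p)^n_t-m_p(\theta\bar g(2))^{p/2}\int_0^t|\sigma_s|^p\,ds\Big)$$
*converge stably in law, in the Skorokhod space, to $\theta^{(1-p)/2}\int_0^tc_s^{1/2}\,dB_s$. Here $B$ is a $d$-dimensional Brownian motion independent of $\mathcal F$.*

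This contains Theorem 4.1 of [6], which assumes (N-$4p$) and that $b,\tilde\sigma$ are left-continuous with right limits, and which is stated for fixed $t$. For functional results of this type see also [7, Chapter 16].

### 3.2. CLT for discontinuous Itô semimartingales

Let $\{x\}^r=|x|^r\operatorname{sign}(x)$ and $G_g(v)=\int\{g(s)\}^{p-1}g(s+v)\,ds$. For each time $s$ define the matrix $\Lambda_s$ by
$$\Lambda_s(g,h)=p^2|\Delta X_s|^{2p-2}\Big[\int_{-1}^0\Big(\theta\sigma_{s-}^2G_gG_h+\frac{\alpha_{s-}^2}{\theta}G_g'G_h'\Big)dv+\int_0^1\Big(\theta\sigma_s^2G_gG_h+\frac{\alpha_s^2}{\theta}G_g'G_h'\Big)dv\Big].$$

**Theorem 3.2.** *Let $p>3$ be real. Assume (H), (N-$2p$) and that $\alpha$ is càdlàg. For each $t$, the variables*
$$\Delta_n^{-1/4}\Big(k_n^{-1}V(g,p)^n_t-\bar g(p)\sum_{s\le t}|\Delta X_s|^p\Big)$$
*converge stably to a vector which, given $\mathcal F$, is centered Gaussian with covariance $\sum_{s\le t}\Lambda_s$. If $p$ is even, $V$ may be replaced by $\overline V$.*

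### 3.3. CLT for the quadratic variation

**Theorem 3.3.** *Let $p=2$. Assume (H), (N-$4$) and that $\alpha$ is càdlàg. For each $t$, the variables*
$$\Delta_n^{-1/4}\big(k_n^{-1}\overline V(g,2)^n_t-\bar g(2)[X,X]_t\big)$$
*converge stably to a vector which, given $\mathcal F$, is centered Gaussian with covariance $\theta^{-3}\int_0^tc_s\,ds+\sum_{s\le t}\Lambda_s$. If $X$ is continuous, the processes converge stably to $\theta^{-3/2}\int_0^tc_s^{1/2}dB_s$.*

**Remark 3.4.** Theorems 3.2 and 3.3 are Theorems 4.4 and 4.6 of [6], the latter extended to several weights. The factor $\theta^{-1/2}$ in [6, (4.8)] is a misprint for $\theta^{-3/2}$. Indeed, for continuous $X$ the statistic is asymptotically $\widetilde V(g,2)^n/\theta$.

## 4. The proofs

Theorem 3.1 rests on three observations.

- Telescoping the characteristic function gives a stable CLT for overlapping windows (Lemma 4.1).
- The bias correction cancels the second cumulant of the noise, and higher cumulants are small (Lemma 4.2).
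- The moments of the signal obey a recursion given by Itô's formula (Lemma 4.3).

By the usual localization [7, Section 4.4.1], we may assume that $b$, $\sigma$ and the relevant moment of $Q_t$ are bounded, and that $|\delta(t,z)|\le\gamma(z)$. Under (K) we may also assume that $\sigma$ is the sum of a Lipschitz drift and a martingale with Lipschitz predictable bracket.

We mostly drop $n$ and write
$$u=k\Delta,\qquad I_i=[t_i,t_i+u],\qquad \varepsilon=\sqrt{\Delta/k}=\Delta u^{-1/2}.$$
Note that $u\asymp1/k\asymp\Delta^{1/2}$. The constant $K$ varies from line to line and does not depend on $n$ or $i$. Put $\mathbb E_i=\mathbb E(\cdot\mid\mathcal F_{t_i})$ and $\mathbb E^0=\mathbb E(\cdot\mid\mathcal F^{(0)})$. If $\xi$ involves no noise before time $t_i$, then $\mathbb E_i\xi=\mathbb E_i\mathbb E^0\xi$.

For an array $(\xi_i)$ we write

- $\xi_i=O_{L^r}(a_n)$ if $\sup_i\|\xi_i\|_r\le Ka_n$;
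- $\xi_i=\bar o(a_n)$ if $\Delta\sum_{i\le t/\Delta}\mathbb E|\xi_i|=o(a_n)$ for every $t$.

Suppose an array is $\bar o(1)$ and bounded in every $L^r$. By Hölder's inequality it remains $\bar o(1)$ after multiplication by an array bounded in some $L^{r'}$ with $r'>1$. By dominated convergence, every bounded càdlàg process $A$ satisfies
$$\sup_{|s-t_i|\le2u}|A_s-A_{t_i}|=\bar o(1). \tag{4.1}$$

### 4.1. A key lemma

For real variables $U_n$ and $V\ge0$, write $U_n\Rightarrow_sV$ if
$$\mathbb E\big[\Gamma_nY\,(e^{\mathrm iU_n}-e^{-V/2})\big]\to0$$
for all $Y\in L^1$ and all complex $\mathcal F_s$-measurable $\Gamma_n$ with $|\Gamma_n|\le1$. If $\lambda\cdot U_n\Rightarrow_0\lambda^\top V\lambda$ for all $\lambda$, then the vectors $U_n$ converge stably to a conditionally centered Gaussian vector with covariance $V$.

Let $s\le t$, and suppose $U_n$ is $\mathcal F_t$-measurable up to a term $o_P(1)$. Then
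$$U_n\Rightarrow_sV\ \text{ and }\ U_n'\Rightarrow_tV'\qquad\text{imply}\qquad U_n+U_n'\Rightarrow_sV+V'. \tag{4.2}$$
To see this, use $\Gamma_ne^{\mathrm iU_n}$ as the multiplier in the second relation, and $Ye^{-V'/2}$ as the test variable in the first.

Let $\mathcal Y$ be the set of finite products $Y^0\prod_lf_l(\chi_{s_l})$, with $Y^0$ bounded and $\mathcal F^{(0)}$-measurable and the $f_l$ bounded Borel. Its span is dense in $L^1$.

**Lemma 4.1.** *Let $\xi_i=O_{L^3}(1)$ be $\mathbb R^d$-valued and $\mathcal F_{t_{i+k+1}}$-measurable. Let $c$ be a bounded adapted càdlàg process of nonnegative symmetric matrices. Assume*

**(A)** $\ \mathbb E_i(Y\xi_i)=\bar o(u^{1/2})$ *for all* $Y\in\mathcal Y$;

**(B)** $\ \mathbb E_{i-k}\Big(\frac1k\sum_{l=1}^k(\xi_i\xi_{i-l}^\top+\xi_{i-l}\xi_i^\top)-c_{t_i}\Big)=\bar o(1)$, *where* $i\ge k$.

*Then $S^n_t=\varepsilon\sum_{i\le t/\Delta-k}\xi_i$ satisfies $\lambda\cdot(S^n_t-S^n_s)\Rightarrow_s\int_s^t\lambda^\top c_r\lambda\,dr$ for all $\lambda$ and $s<t$. Moreover, $S^n$ converges stably to $\int c^{1/2}dB$ in the Skorokhod space.*

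*Proof.* For $s+u\le t_i\le t$ put $z_i=\varepsilon\lambda\cdot\xi_i$ and $\nu_i=\frac\Delta2\lambda^\top c_{t_i}\lambda$. For all other $i\in\mathbb Z$ put $z_i=\nu_i=0$. Let
$$\Pi_j=\Gamma_n\exp\sum_{i\le j}(\mathrm iz_i+\nu_i),\qquad \bar z_i=\sum_{l=1}^kz_{i-l}.$$
The $\Pi_j$ are uniformly bounded, $z_i=O_{L^3}(\Delta u^{-1/2})$ and $\bar z_i=O_{L^3}(u^{1/2})$. Expanding the exponential gives
$$\Pi_i-\Pi_{i-1}=\Pi_{i-1}(\mathrm iz_i+\nu_i)+O_{L^1}(\Delta u),$$
$$\Pi_{i-1}=\Pi_{i-k-1}(1+\mathrm i\bar z_i)+O_{L^{3/2}}(u),\qquad \Pi_{i-k-1}=\Pi_{i-2k-1}+O_{L^3}(u^{1/2}).$$
Therefore
$$\Pi_i-\Pi_{i-1}=\mathrm i\,\Pi_{i-k-1}\,z_i+\Pi_{i-2k-1}\,(\nu_i-z_i\bar z_i)+O_{L^1}(\Delta u^{1/2}). \tag{4.3}$$
Multiply by $Y\in\mathcal Y$, take expectations, and sum over $s+u\le t_i\le t$. The remainders contribute $O(u^{1/2})$. Since $\Pi_{i-k-1}$ is $\mathcal F_{t_i}$-measurable, the first terms contribute $o(1)$ by (A).

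The second term of (4.3) is $O_{L^{3/2}}(\Delta)$ and $\mathcal F_{t_{i+k+1}}$-measurable, so in it we may replace $Y$ by $\mathbb E_{i+k+1}Y$. We may then replace this by $\mathbb E_{i-k}Y$, because the difference is bounded and
$$\sum_i\mathbb E(\mathbb E_{i+k+1}Y-\mathbb E_{i-k}Y)^2\le(2k+1)\mathbb EY^2,$$
so that it is $\bar o(1)$. Now $\Pi_{i-2k-1}\mathbb E_{i-k}Y$ is $\mathcal F_{t_{i-k}}$-measurable. Hence (B) shows that these terms also contribute $o(1)$. (The first $k$ of them, where $\bar z_i$ is truncated, contribute $O(u)$.)

Thus $\mathbb E[Y(\Pi_\infty-\Gamma_n)]\to0$ for $Y\in\mathcal Y$, and by density for all $Y\in L^1$. Let $V=\int_s^t\lambda^\top c_r\lambda\,dr$. We have $\sum\nu_i\to V/2$, and $\sum z_i$ differs from $\lambda\cdot(S^n_t-S^n_s)$ by $O_{L^3}(u^{1/2})$. Replacing $Y$ by $Ye^{-V/2}$ gives the first claim. With (4.2), this gives stable convergence of the finite-dimensional laws.

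For tightness, (A) with $Y=1$ lets us replace $\xi_i$ by $\xi_i-\mathbb E_i\xi_i$. Split $m$ consecutive terms according to $i$ modulo $k+1$. This gives $m\wedge(k+1)$ martingales, each with at most $\lceil m/(k+1)\rceil$ increments. By Burkholder's inequality their sum has $L^3$ norm at most $K\sqrt{km}$, which becomes $K\sqrt{m\Delta}$ after multiplication by $\varepsilon$. Kolmogorov's criterion, applied to the linear interpolation, gives C-tightness. ∎

### 4.2. The moments of the noise

Put $a_j=-\sqrt k\,g'^n_{j+1}$ and $\chi^n_j=\chi_{t_j}$. Define
$$y_i=\sqrt k\,\bar\chi_i=\sum_ja_j\chi^n_{i+j},\qquad v_i=\frac k2\hat\chi_i=\frac12\sum_ja_{j-1}^2(\chi^n_{i+j}-\chi^n_{i+j-1})^2 .$$
We have $|a_j|\le Kk^{-1/2}$. The diagonal part of the quadratic form $y_i^2-v_i$ is
$$d_i=\frac12\sum_j(a_j^2-a_{j-1}^2)(\chi^n_{i+j})^2,\qquad\text{and}\qquad\sum_j|a_j^2-a_{j-1}^2|\le K/k \tag{4.4}$$
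because $g'$ has bounded variation.

**Lemma 4.2.** *Assume that the noise has bounded moments of order $2p$. Let $(y,v)=(y_i,v_i)$, and let $(y',v')$ be the pair attached to any window and any weight. There are constants $e_j=O(k^{-3/2})$ such that, for $r,r'\le p$ and uniformly in $\omega^{(0)}$ and the windows,*
$$\mathbb E^0H_r(y,v)=1_{\{r=0\}}+1_{\{r=3\}}\sum_{j=0}^ke_j\beta_{t_{i+j}}+O(1/k),$$
$$\mathbb E^0\big[H_r(y,v)H_{r'}(y',v')\big]=1_{\{r=r'\}}\,r!\,(\mathbb E^0yy')^r+O(k^{-1/2}).$$

*Proof.* Consider
$$\log\mathbb E^0\exp\big(zy-z^2v/2+z'y'-z'^2v'/2\big)$$
as a formal series in $(z,z')$, truncated at degree $2p$. Its coefficients are linear combinations of joint cumulants of $y,y',v,v'$, where $y,y'$ count for degree 1 and $v,v'$ for degree 2.

Each of these variables is a sum of $O(k)$ terms. The terms have size $k^{-1/2}$ for $y,y'$ and $k^{-1}$ for $v,v'$, and each depends on at most two consecutive noise variables. Cumulants are multilinear, and vanish when their arguments split into two independent groups. So a cumulant of degree $m$ is a sum of $O(k)$ nonzero terms of size $k^{-m/2}$, and is $O(k^{1-m/2})$.

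The terms of degree 1 vanish. The coefficient of $z^2$ is $\frac12\mathbb E^0(y^2-v)=\frac12\mathbb E^0d_i=O(1/k)$, and likewise for $z'^2$. The coefficient of $zz'$ is $\mathbb E^0yy'$. The coefficient of $z^3$ is $\frac16\mathbb E^0y^3-\frac12\mathbb E^0yv$, which is a linear combination of the $\beta_{t_{i+j}}$ with deterministic coefficients $O(k^{-3/2})$. Exponentiate and compare coefficients, taking $z'=0$ for the first formula. ∎

### 4.3. The moments of the signal

Here $X$ is continuous. Let $g^{(i)}(s)=g^n_j$ for $s\in(t_{i+j-1},t_{i+j}]$. For $s\in I_i$ put
$$x_{i,s}=\sqrt k\int_{t_i}^sg^{(i)}dX,\qquad w_{i,s}=\sqrt k\int_{t_i}^sg^{(i)}dW,\qquad \tau_{i,s}=\mathbb Ew_{i,s}^2 .$$
We omit $s$ when $s=t_i+u$. Thus $x_i=\sqrt k\,\bar X_i$, and $\tau_i=\theta^2\bar g(2)+o(u^{1/2})$ by (2.1). The Burkholder–Davis–Gundy inequality and (4.1) give
$$\sup_s|x_{i,s}|=O_{L^r}(1)\ \text{ for all }r,\qquad \sup_s|x_{i,s}-\sigma_{t_i}w_{i,s}|=\bar o(1). \tag{4.5}$$

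Let $\mathbb H$ be the space of $(\mathcal F^{(0)}_t)$-progressive processes $h$ with $\mathbb E\int_0^th^2ds<\infty$ for all $t$. Let $\mathcal A$ be the set of bounded càdlàg $(\mathcal F^{(0)}_t)$-adapted processes $A$ such that $N^A=A-\int\dot A\,ds$ is a martingale for some $\dot A\in\mathbb H$. By the Kunita–Watanabe inequality, $\langle N^A,W\rangle=\int h^Ads$ with $h^A\in\mathbb H$.

Under (K), $\sigma\in\mathcal A$, and $A\in\mathcal A$ implies $A\sigma\in\mathcal A$. Indeed, the drift density of $A\sigma$ is $\dot A\sigma+A\dot\sigma+d\langle N^A,N^\sigma\rangle/ds$. Its last term is in $\mathbb H$ by the same inequality, since $\langle N^\sigma\rangle$ is Lipschitz.

**Lemma 4.3.** (a) *If $r$ is odd and $h\in\mathbb H$, then*
$$u^{-1}\int_{I_i}\mathbb E\big|\mathbb E_i(h_sx_{i,s}^r)\big|\,ds=\bar o(1).$$
(b) *Under (K), if $r\ge0$ is even and $A\in\mathcal A$, then*
$$\sup_{s\in I_i}\mathbb E\big|\mathbb E_i(A_sx_{i,s}^r)-m_rA_{t_i}(\sigma_{t_i}^2\tau_{i,s})^{r/2}\big|=\bar o(u^{1/2}).$$

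*Proof.* (a) Each time lies in at most $k+1$ windows. So, by Cauchy–Schwarz, $\Delta$ times the sum of these quantities over $i\le t/\Delta$ is at most $K(\mathbb E\int_0^{t+1}h^2ds)^{1/2}$. By density we may take $h$ bounded, adapted and continuous. Then (4.1) and (4.5) allow us to replace $h_sx_{i,s}^r$ by $h_{t_i}\sigma_{t_i}^rw_{i,s}^r$. The conditional mean of this variable is zero by symmetry.

(b) For $r=0$ the error is at most $\mathbb E\int_{I_i}|\dot A|\,ds=\bar o(u^{1/2})$. For $r\ge2$, Itô's formula gives, with all integrals over $[t_i,s]$,
$$\mathbb E_i(A_sx_{i,s}^r)=\int\mathbb E_i(\dot Ax_{i,\cdot}^r)\,ds'+r\sqrt k\int g^{(i)}\,\mathbb E_i\big((Ab+h^A\sigma)x_{i,\cdot}^{r-1}\big)\,ds'+\binom r2\int\mathbb E_i(A\sigma^2x_{i,\cdot}^{r-2})\,d\tau_{i,\cdot}. \tag{4.6}$$
The local martingale terms are true martingales by (4.5). The first integral is of order $u$ on average, by Cauchy–Schwarz. The second term is $\bar o(u^{1/2})$ by (a), since $\sqrt k\,u\asymp u^{1/2}$. For the third, apply the induction hypothesis to $A\sigma^2\in\mathcal A$, and use
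$$\binom r2m_{r-2}\int\tau^{r/2-1}d\tau=m_r\tau^{r/2}.\qquad∎$$

### 4.4. Proof of Theorem 3.1

*Step 1: reduction to Lemma 4.1.* By (2.3), the $i$th summand of $\overline V(g,p)^n$ is $k^{-p/2}H_p(x_i+y_i,k\hat Z_i/2)$. Since $\Delta^n_jX$ is $O_{L^r}(\Delta^{1/2})$ for all $r$, we have $k\hat Z_i/2-v_i=O_{L^p}(1/k)$. Hence $H_p(x_i+y_i,k\hat Z_i/2)$ differs by $O_{L^1}(1/k)$ from
$$\Psi_i=H_p(x_i+y_i,v_i).$$
Let $\xi_i$ be the vector whose component for the weight $g$ is
$$\xi_i(g)=\Psi_i-m_p(\theta^2\bar g(2)\sigma_{t_i}^2)^{p/2}.$$
It is $O_{L^3}(1)$, because $y_i=O_{L^{3p}}(1)$ and $v_i=O_{L^{3p/2}}(1)$.

We have $\Delta^{3/4-p/4}k^{-p/2}=\theta_n^{(1-p)/2}\varepsilon$. Also $\mathbb E|\sigma_s^p-\sigma_{s'}^p|\le K|s-s'|^{1/2}$, so the error in the Riemann sum for $\int\sigma^pds$ is $O(\Delta^{1/2})$. With (2.1), it follows that $\widetilde V^n-\theta_n^{(1-p)/2}S^n\to0$ in probability, locally uniformly. It remains to check (A) and (B).

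*Step 2: condition (A).* By (2.3) and Lemma 4.2,
$$\mathbb E^0\Psi_i=x_i^p+\binom p3x_i^{p-3}\sum_{j=0}^ke_j\beta_{t_{i+j}}+O_{L^2}(1/k), \tag{4.7}$$
where the middle term is absent if $p=2$.

First let $Y$ be bounded and $\mathcal F^{(0)}$-measurable. Then $A_s=\mathbb E(Y\mid\mathcal F^{(0)}_s)$ belongs to $\mathcal A$, and $\mathbb E_i(Y\xi_i)=\mathbb E_i(A_{t_i+u}\mathbb E^0\xi_i)$. By Lemma 4.3(b), the contribution of $x_i^p$ cancels that of the centering up to $\bar o(u^{1/2})$.

In the middle term of (4.7) we have $\sum|e_j|\le Ku^{1/2}$. So, at a cost $\bar o(u^{1/2})$, we may replace $A_{t_i+u}$, $\beta_{t_{i+j}}$ and $x_i$ by $A_{t_i}$, $\beta_{t_i}$ and $\sigma_{t_i}w_i$. The conditional mean is then zero, since $p-3$ is odd.

Now let $Y=Y^0\prod f_l(\chi_{s_l})$. The $O(k)$ windows that contain some $s_l$ contribute $O(u)$ to the average. For any other window, the factors with $s_l<t_i$ are bounded and $\mathcal F_{t_i}$-measurable. Those with $s_l>t_i+u$ can be replaced by their $\mathbb E^0$-mean. This reduces (A) to the case just treated, for finitely many test variables.

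*Step 3: condition (B).* Fix two weights $g,h$ and $1\le l\le k$. Unprimed quantities refer to $(g,i)$ and primed ones to $(h,i-l)$. Put
$$P(x,x',\rho)=\sum_{r=0}^p\binom pr^2r!\,(xx')^{p-r}\rho^r .$$
By (2.3) and Lemma 4.2,
$$\mathbb E^0\Psi\Psi'=P(x,x',\mathbb E^0yy')+O_{L^2}(k^{-1/2}),\qquad \mathbb E^0\Psi=x^p+O_{L^2}(k^{-1/2}), \tag{4.8}$$
and likewise for $\mathbb E^0\Psi'$. If $(y,y')$ is centered Gaussian and $v,v'$ are its variances, the logarithm in Lemma 4.2 is exactly $zz'\,\mathbb Eyy'$, and (4.8) holds with no error. Consequently
$$R_{gh}(s;\eta,\zeta)=\mathbb E'P\Big(\eta L(g)_0,\ \eta L(h)_s,\ \zeta^2\!\int g'(r)h'(r-s)\,dr\Big)-m_p^2\eta^{2p}(\bar g(2)\bar h(2))^{p/2}. \tag{4.9}$$

By (4.1) and (4.5), we may freeze $\sigma$ and $\alpha$ at time $t_{i-k}$ in (4.8) and in the centerings, at a cost $\bar o(1)$. Then $(x,x')$ becomes $\sigma_{t_{i-k}}(w,w')$, where $(w,w')$ is centered Gaussian and independent of $\mathcal F_{t_{i-k}}$. By Riemann approximation, the following hold up to $o(1)$, uniformly in $l$:

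- the covariance matrix of $(w,w')$ is that of $\theta\,(L(g)_0,L(h)_{-l/k})$;
- $\mathbb E^0yy'$ is $\alpha^2_{t_{i-k}}\int g'(r)h'(r+l/k)\,dr$.

Comparing with (4.9), we get, uniformly in $l$,
$$\mathbb E_{i-k}\big[\xi_i(g)\xi_{i-l}(h)\big]=R_{gh}(-l/k;\theta\sigma_{t_{i-k}},\alpha_{t_{i-k}})+\bar o(1).$$
Averaging over $l$ gives $\int_{-1}^0R_{gh}\,ds$. The transposed term gives $\int_{-1}^0R_{hg}\,ds=\int_0^1R_{gh}\,ds$. Together with (4.1), this proves (B), and Theorem 3.1 follows. ∎

Step 3 used only $2p$ moments of the noise and the càdlàg property of $\sigma$ and $\alpha$.

### 4.5. Theorems 3.2 and 3.3: a decomposition

From now on we assume (H) and (N-$2p$), with $p=2$ or $p>3$, and write $f(x)=|x|^p$. For a semimartingale $Y$, let $\Sigma(Y)=[Y,Y]$ if $p=2$ and $\Sigma(Y)_t=\sum_{s\le t}|\Delta Y_s|^p$ otherwise. Put
$$\psi_i(Y)=f(\bar Y_i+\bar\chi_i)-\tfrac12 1_{\{p=2\}}\hat\chi_i-\int f(g^{(i)})\,d\Sigma(Y),\qquad D^n(Y)_t=\frac1{k\Delta^{1/4}}\sum_{i\le t/\Delta-k}\psi_i(Y).$$
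The normalization is of order $\Delta u^{-3/2}$, which gives two rules.

**(R1)** Summands with $L^1$ norm at most $\kappa u^{3/2}$ contribute $O(\kappa)$ in $L^1$.

**(R2)** Summands that are $\mathcal F_{t_{i+k+1}}$-measurable, centered for $\mathbb E_i$, and have second moment at most $\kappa u^2$, contribute $O(\sqrt\kappa)$ in $L^2$. This holds because terms more than $k$ apart are orthogonal.

The statistics in both theorems equal $D^n(X)_t+o_P(1)$, for the following three reasons.

- The sum $\sum_if(g^{(i)}(s))$ is $k\bar g(p)+O(1)$ on $[2u,t-2u]$ and $O(k)$ on the rest of $[0,t]$, while $s\mapsto\mathbb E\Sigma(X)_s$ is Lipschitz.
- We have $\hat Z_i-\hat\chi_i=O_{L^1}(u^2)$.
- For even $p\ge4$, the bias correction is at most $K(\hat Z_i|\bar Z_i|^{p-2}+\hat Z_i^{p/2})$. Here $\|\hat Z_i\|_p\le Ku$, and $\mathbb E|\bar Z_i|^r\le Ku$ for $2\le r\le2p$. By Hölder's inequality the correction has mean at most $Ku^{2-1/p}=o(u^{3/2})$.

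For continuous $X$ the error is locally uniform in $t$.

For $q\ge1$ write $X=C+M+J$, where
$$M=(\delta1_{\{\gamma\le1/q\}})\star(\mu-\nu),\qquad J=(\delta1_{\{\gamma>1/q\}})\star\mu .$$
The process $C$ is continuous, with volatility $\sigma$ and a drift $b^q$ bounded by a constant $K_q$. Put $\kappa_q=\int_{\{\gamma\le1/q\}}\gamma^2dF$, which tends to $0$. Below, $K$ does not depend on $q$, and the $o(\cdot)$ terms are for fixed $q$.

### 4.6. The continuous part when $p=2$

**Lemma 4.4.** *For $p=2$, the conclusions of Lemma 4.1 hold for $D^n(C)$, with $\theta^{-3}c$ in place of $c$.*

*Proof.* Define $x_i$ using $C$, and let $\langle x\rangle_i=\int_{I_i}\sigma_s^2\,d\tau_{i,s}$. With $d_i=O_{L^2}(1/k)$ as in (4.4), put
$$\xi_i=k\psi_i(C)-d_i=(x_i^2-\langle x\rangle_i)+2x_iy_i+(y_i^2-v_i-d_i).$$
Then $D^n(C)-\theta_n^{-3/2}S^n\to0$ in probability, locally uniformly.

The last bracket is a quadratic form in $k+1$ noise variables, with coefficients $O(1/k)$ and no diagonal. Two applications of Burkholder's inequality show that it is $O_{L^4}(1)$, and hence so is $\xi_i$.

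We have $\mathbb E^0\xi_i=x_i^2-\langle x\rangle_i$. For a bounded martingale $A$, Itô's formula as in (4.6) gives
$$\mathbb E_i\big(A_{t_i+u}(x_i^2-\langle x\rangle_i)\big)=2\sqrt k\int_{I_i}g^{(i)}(s)\,\mathbb E_i\big((A_sb^q_s+h^A_s\sigma_s)x_{i,s}\big)\,ds.$$
This is $\bar o(u^{1/2})$ by Lemma 4.3(a), and (A) follows as in Step 2 of Section 4.4. Finally, $\xi_i$ differs from the array of Section 4.4 by a term whose square is $\bar o(1)$. So Step 3 gives (B). ∎

### 4.7. The small jumps

**Lemma 4.5.** $\displaystyle\lim_{q\to\infty}\limsup_n\mathbb E\big|D^n(C+M)_t-1_{\{p=2\}}D^n(C)_t\big|=0.$

*Proof.* Fix $i$. For $s\in I_i$ write $\bar C_s=\int_{t_i}^sg^{(i)}dC$, $\bar M_s=\int_{t_i}^sg^{(i)}dM$ and $Y_s=\bar C_s+\bar M_s$. The Burkholder–Davis–Gundy inequalities give, uniformly in $i$ and $s$,
$$\mathbb E\bar M_s^2\le K\kappa_qu,\qquad \mathbb EY_s^2\le Ku+o(u),\qquad \mathbb E|Y_s|^r\le K\kappa_qu+o(u)\quad(r>2). \tag{4.10}$$
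In particular $\mathbb E|Y_s|^r=o(u^{1/2})$ for all $r>1$. Splitting $M$ at a level $q'>q$ gives $\mathbb E|\bar M_s|\le K\sqrt{\kappa_{q'}u}+K_{q'}u$. Hence
$$\mathbb E|\bar M_s|=o(u^{1/2}). \tag{4.11}$$

If $p=2$, Itô's formula yields
$$\tfrac12\big(\psi_i(C+M)-\psi_i(C)\big)=\bar M_{t_i+u}\bar\chi_i+\int Y_{s-}g^{(i)}dM_s+\int\bar M_sg^{(i)}\sigma_s\,dW_s+\int\bar M_sg^{(i)}b^q_s\,ds .$$
The first three terms fall under (R2) with $\kappa=K\kappa_q+o(1)$. By (4.11), the last falls under (R1) with $\kappa=o(1)$.

Let $p>3$ and $Y=Y_{t_i+u}$. Then
$$f(Y+\bar\chi_i)=f(Y)+f'(Y)\bar\chi_i+O(|Y|^{p-2}\bar\chi_i^2+|\bar\chi_i|^p).$$
Conditioning on $\mathcal F^{(0)}$ shows that the remainder has mean $o(u^{3/2})$, and that the linear term falls under (R2) with $\kappa=K\kappa_q+o(1)$.

For the rest of $\psi_i(C+M)$, use Itô's formula and the bound
$$|f(x+y)-f(x)-f(y)-f'(x)y|\le K(|x||y|^{p-1}+|x|^{p-2}y^2).$$
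They show that $f(Y)-\int f(g^{(i)})\,d\Sigma(C+M)$ is the sum of a drift and a martingale over $I_i$. The drift and the predictable bracket have densities bounded respectively by
$$K_q(|Y_s|^{p-1}+|Y_s|^{p-2})+K\kappa_q|Y_s|\qquad\text{and}\qquad K|Y_s|^{2p-2}+K\kappa_qY_s^2 .$$
By (4.10), and since $p-2>1$, rules (R1) and (R2) apply with $\kappa=K\kappa_q+o(1)$. ∎

### 4.8. The big jumps

Fix $q$, and let $T_1<T_2<\cdots$ be the jump times of the Poisson process $\mu([0,\cdot]\times\{\gamma>1/q\})$. For $T=T_m<\infty$, let $\eta^n_m$ be the vector with components
$$\frac{p\{\Delta X_T\}^{p-1}}{\Delta^{1/4}}\Big[\sigma_{T-}\!\int_{T-u}^TG_g\big(\tfrac{s-T}u\big)dW_s+\sigma_T\!\int_T^{T+u}G_g\big(\tfrac{s-T}u\big)dW_s-\frac1k\sum_jG_g'\big(\tfrac{t_j-T}u\big)\chi^n_j\Big].$$

**Lemma 4.6.** (a) $D^n(X)_t-D^n(C+M)_t=\sum_{m:T_m\le t}\eta^n_m+o_P(1)$.

(b) *For test variables vanishing outside $\{s<T_m<\infty\}$, we have $\lambda\cdot\eta^n_m\Rightarrow_s\lambda^\top\Lambda_{T_m}\lambda$.*

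*Proof.* (a) Adjoin the $T_m$ to the $\sigma$-field at time $0$. In the enlarged filtration $W$ is still a Brownian motion, and $\mu$ restricted to $\{\gamma\le1/q\}$ is still Poisson. So (4.10) and (4.11) also hold for the windows containing $T_m$.

With probability tending to 1, the $T_m\le t$ are more than $2u$ from each other and from $0$ and $t$. We work on this event. Let $Z'=C+M+\chi$. A window containing no $T_m$ contributes nothing. For a window containing $T=T_m$, Taylor's formula gives
$$\psi_i(X)-\psi_i(C+M)=p\{g^{(i)}(T)\Delta X_T\}^{p-1}\bar Z'_i+O(\bar Z_i'^2+|\bar Z_i'|^p).$$
The $O(k)$ remainders contribute $O_P(u\Delta^{-1/4})=o_P(1)$. The parts of $\bar Z'_i$ due to $M$ and to the drift are negligible by (4.11).

In the remaining terms, interchange the summations and use
$$\frac1k\sum_i\{g^{(i)}(T)\}^{p-1}g^{(i)}(s)=G_g\big(\tfrac{s-T}u\big)+O(1/k),$$
$$\sum_i\{g^{(i)}(T)\}^{p-1}g'^n_{j-i+1}=G_g'\big(\tfrac{t_j-T}u\big)+O(1/k).$$
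All these terms vanish more than $2u$ from $T$, so the errors are negligible. Finally, by the Itô isometry and the càdlàg property, we may replace $\sigma_s$ by $\sigma_T$ after $T$. Before $T$ we may replace it by $\sigma_{T-u}$, and then by $\sigma_{T-}$. This gives $\eta^n_m$.

(b) Write $T=T_m$ and take $Y\in\mathcal Y$. Almost surely $T$ differs from the times $s_l$ appearing in $Y$. So, given $\mathcal F^{(0)}$ and for large $n$, the noise term of $\eta^n_m$ is independent of $\Gamma_nY$. By Lyapunov's theorem it is conditionally asymptotically Gaussian, with covariance the $\alpha$-part of $\Lambda_T$. We can therefore integrate it out and absorb the limit into the test variable.

Let $\omega_n\in\mathbb R^{2d}$ collect the Brownian integrals in $\eta^n_m$, divided by $\sqrt u$. Let $\mathcal K_r$ be generated by $\mathcal F_s$, $T$ and the increments of $W$ after $s$ outside $(T-r,T+r)$. On $\{T>s+r\}$ and for $u<r$, the vector $\omega_n$ is independent of $\mathcal K_r$ and has a fixed Gaussian law $\pi$.

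As $r\downarrow0$, the $\sigma$-fields $\mathcal K_r$ increase to $\mathcal K=\mathcal F_s\vee\sigma(T,W)$, for which $\Gamma_n$ and $\omega_n$ are measurable. Replace the test variable $Y$ by $\mathbb E(Y\mid\mathcal K)$, and approximate this by $\mathbb E(Y\mid\mathcal K_r)$. We obtain
$$\mathbb E\big[\Gamma_nY(\varphi(\omega_n)-\pi(\varphi))\big]\to0$$
for all bounded continuous $\varphi$. Since $\omega_n$ is tight, its coefficients in $\eta^n_m$ may be approximated by simple random variables. As $u\Delta^{-1/2}\to\theta$, this gives the $\sigma$-part of $\Lambda_T$. ∎

### 4.9. Proof of Theorems 3.2 and 3.3

Fix $q$ and $\lambda$, and cut $(0,t]$ into $L$ equal intervals. To an interval $(s,s']$ attach the variable $\lambda\cdot\eta^n_m$ if it contains exactly one of the times $T_m$. Otherwise attach the increment of $1_{\{p=2\}}\lambda\cdot D^n(C)$ over the interval.

The test variable can be split over these events. So Lemmas 4.4 and 4.6(b) show that the attached variable satisfies $\Rightarrow_s$, with the corresponding variance. It is $\mathcal F_{s'}$-measurable up to $o_P(1)$, since $T_m\ne s'$ almost surely. Hence (4.2) applies to the sum of the $L$ variables.

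Now let $L\to\infty$. With probability tending to 1, no interval contains two of the $T_m$. When $p=2$, the omitted increments of $D^n(C)$ are negligible by C-tightness. It follows that
$$1_{\{p=2\}}D^n(C)_t+\sum_{T_m\le t}\eta^n_m$$
converges stably to a conditionally centered Gaussian vector with covariance
$$1_{\{p=2\}}\,\theta^{-3}\int_0^tc_s\,ds+\sum_{T_m\le t}\Lambda_{T_m}.$$
As $q\to\infty$, the last sum increases to $\sum_{s\le t}\Lambda_s$, which is finite because $2p-2\ge2$. Lemmas 4.5 and 4.6(a) then give both theorems for fixed $t$. If $X$ is continuous we may take $C=X$, and the functional statement is Lemma 4.4. ∎

## References

[1] Christensen, K., Podolskij, M. and Vetter, M. (2013). On covariation estimation for multivariate continuous Itô semimartingales with noise in non-synchronous observation schemes. *J. Multivariate Anal.* **120** 59–84.

[2] Dedecker, J. and Merlevède, F. (2002). Necessary and sufficient conditions for the conditional central limit theorem. *Ann. Probab.* **30** 1044–1081.

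[3] Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application.* Academic Press, New York.

[4] Jacod, J. (2008). Asymptotic properties of realized power variations and related functionals of semimartingales. *Stochastic Process. Appl.* **118** 517–559.

[5] Jacod, J., Li, Y., Mykland, P. A., Podolskij, M. and Vetter, M. (2009). Microstructure noise in the continuous case: The pre-averaging approach. *Stochastic Process. Appl.* **119** 2249–2276.

[6] Jacod, J., Podolskij, M. and Vetter, M. (2010). Limit theorems for moving averages of discretized processes plus noise. *Ann. Statist.* **38** 1478–1545.

[7] Jacod, J. and Protter, P. (2012). *Discretization of Processes.* Springer, Berlin.

[8] Janson, S. (1988). Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs. *Ann. Probab.* **16** 305–312.

[9] Koike, Y. (2013). Limit theorems for the pre-averaged Hayashi–Yoshida estimator with random sampling. arXiv:1302.4887.

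[10] Neumann, M. H. (2013). A central limit theorem for triangular arrays of weakly dependent random variables, with applications in statistics. *ESAIM Probab. Stat.* **17** 120–134.

[11] Podolskij, M., Veliyev, B. and Yoshida, N. (2015). Edgeworth expansion for the pre-averaging estimator. arXiv:1512.04716.

[12] Podolskij, M. and Vetter, M. (2009). Estimation of volatility functionals in the simultaneous presence of microstructure noise and jumps. *Bernoulli* **15** 634–658.

[13] Stein, C. (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. *Proc. Sixth Berkeley Symp. Math. Statist. Probab.* **2** 583–602.

[14] Tikhomirov, A. N. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. *Theory Probab. Appl.* **25** 790–809.
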